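\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathcal K}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\br}{\operatorname{br}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Equations for sums of at most seven cubes\\ in any number of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ottaviani obtained the equation of the $7$-secant variety of $({\bf P}^4,\mathcal O(3))$ from a Koszul flattening. We prove that the Koszul flattenings of a cubic and of its projections define set-theoretically the $k$-secant variety of $({\bf P}^n,\mathcal O(3))$, for every $n$ and every $k\le7$. The range is optimal: for $k\ge8$ they define no proper secant variety. It follows that the border version of Comon's conjecture holds for cubics of symmetric border rank at most $8$. The proof uses a curvature tensor attached to the cubic, which also expresses Ottaviani's invariant through the trace of the fifth power of a matrix of order $6$.
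\end{abstract}

\maketitle

\section{Introduction}

The ground field is $\C$. Let $V$ be a vector space with basis $x_0,\ldots,x_n$ and dual basis $a_0,\ldots,a_n$. We regard a cubic $\phi\in S^3V$ also as a symmetric trilinear form on $V^\vee$. It is \emph{concise} if it does not lie in $S^3V'$ for a proper subspace $V'$. Let $\sigma_k(V)\subseteq S^3V$ be the closure of the set of sums of $k$ cubes, that is, the cone over the $k$-secant variety of $({\bf P}^n,\mathcal O(3))$. The \emph{border rank} $\br\phi$ is the least $k$ with $\phi\in\sigma_k(V)$. It does not change when $V$ is enlarged. By the theorem of Alexander and Hirschowitz \cite{AH}, its maximum for $n=0,\ldots,6$ is $1,2,4,5,8,10,12$.

For $0\le p\le n$ the \emph{Koszul flattening} of $\phi$ is the map
$$B^p_\phi\colon V^\vee\otimes\wedge^pV\to V\otimes\wedge^{p+1}V,\qquad
a\otimes\omega\mapsto\sum_i\phi(a,a_i,\cdot)\otimes x_i\wedge\omega .$$
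Ottaviani \cite{Ot} proved that for $n=4$ the map $B^2_\phi$ reduces to a matrix of order $45$ with determinant $2P(\phi)^3$, where $P$ is irreducible of degree $15$ and is the equation of $\sigma_7(V)$. Thus a cubic in five variables has border rank at most $7$ if and only if $\rk B^2_\phi\le42$. We determine how far this criterion extends.

The flattening $B^p$ of a cube has rank $\binom np$. Hence
$$\beta(\phi)=\max_p\ \rk B^p_\phi\Big/\binom np$$
is a lower bound for $\br\phi$, as observed in \cite{LO}. This bound can drop when unused variables are added, so we take into account the projections of $\phi$ as well, and we put
$$\K_k(V)=\{\phi\in S^3V\mid \beta(\pi\phi)\le k\text{ for every linear surjection }\pi\colon V\to V'\}.$$
This set contains $\sigma_k(V)$. It has explicit equations, namely the coefficients of the appropriate minors of $B^p_{\pi\phi}$, regarded as polynomials in the entries of $\pi$.

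\begin{thm}\label{main}
\begin{enumerate}
\item[(i)] If $k\le7$, then $\sigma_k(V)=\K_k(V)$ for every $V$. More precisely, a concise cubic $\phi$ has border rank at most $k$ if and only if $\rk B^p_\phi\le k\binom np$ for all $p$.
\item[(ii)] If $k\ge8$ and $\sigma_k(V)\ne S^3V$, then $\sigma_k(V)\ne\K_k(V)$.
\end{enumerate}
\end{thm}

The statement is set-theoretic, and we make no claim about generators of the ideals. It compares with earlier results on $\sigma_k(V)$ as follows.
\[\begin{array}{|l|l|l|}
\hline
\text{range}&\text{what is obtained}&\text{reference}\\ \hline
k\le3,\text{ any }n&\text{the ideal}&\text{see \cite{LO}}\\ \hline
k=4,\text{ any }n&\text{the ideal}&\text{\cite{FH}}\\ \hline
k\le n+1&\text{a locus having $\sigma_k(V)$ as a component}&\text{\cite{LO}}\\ \hline
k=7,\ n=4&\text{the ideal}&\text{\cite{Ot}}\\ \hline
k\le7,\text{ any }n&\text{the set}&\text{Theorem \ref{main}}\\ \hline
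\end{array}\]

The closest recent work concerns the border version of Comon's conjecture, which asks whether $\br\phi$ equals the border rank of $\phi$ as a tensor in $V\otimes V\otimes V$. Equality was proved by Seigal \cite{Se} for $\br\phi\le5$. Ma\'ndziuk and Ventura \cite{MV} proved it for $\br\phi\le6$, using the results of \cite{JLP} on the equations of concise tensors of minimal border rank. Li \cite{Li} proved it in at most five variables. The main step there characterizes, by a matrix rank bound, the cubics in five variables with nonzero Hessian and border rank at most $6$; this overlaps with the case $n=4$ of our Proposition \ref{plusone}. Cubics of minimal border rank in six and seven variables are among the cases left open in \cite{FOS}.

The map $B^p$ is defined for any tensor, and it has rank $\binom np$ for a decomposable one. So $\beta$ bounds the tensor border rank too, and Theorem \ref{main} gives at once:

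\begin{coro}
If a cubic $\phi$, in any number of variables, has tensor border rank at most $7$, or has $\br\phi\le8$, then its two border ranks are equal.
\end{coro}

For smooth cubics, part of the criterion holds with no bound on the number of cubes.

\begin{thm}\label{smooth}
Let $n\ge4$ and $p=\lfloor n/2\rfloor$. A cubic $\phi$ defining a smooth hypersurface has border rank at most $n+2$ if and only if $\rk B^p_\phi\le(n+2)\binom np$.
\end{thm}

In five variables we get a formula for $P$ itself, rather than for its cube, and we find that Ottaviani's matrix alone detects all the secant varieties.

\begin{thm}\label{five}
Let $\dim V=5$.
\begin{enumerate}
\item[(i)] Put $\Delta(\phi)=\det\phi(a_0,\cdot,\cdot)$, and for $\Delta(\phi)\neq0$ let $M_\phi$ be the matrix of order $6$ defined in Section \ref{strace}. Up to a nonzero constant, $P(\phi)=\Delta(\phi)^2\tr(M_\phi^5)$.
\item[(ii)] For every $\phi\in S^3V$ we have $\br\phi=\lceil\rk B^2_\phi/6\rceil$.
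\end{enumerate}
\end{thm}

The method is to read the commutators of the polar quadrics of $\phi$ as a curvature tensor. A decomposition into $n+1+r$ cubes then behaves like an isometric immersion of codimension $r$ into flat space. Commutators and commuting extensions go back to Strassen \cite{St}, see also \cite{BCMT,Ko}. From Riemannian geometry we borrow the observation of T.~Y.~Thomas \cite{Th} that, when the second fundamental form has large enough rank, the Gauss equation implies the Codazzi equation.

Section 2 introduces the curvature tensor and Section 3 proves the trace formula. Cubics with vanishing Hessian, which have no curvature tensor, are treated in Section 4. Section 5 completes the proofs of the positive results, and Section 6 proves Theorem \ref{main}(ii).

\section{The curvature tensor of a cubic polynomial}

We begin with some elementary properties of the flattenings. The function $\beta$ is subadditive. The map $B^p_\phi$ corresponds to the pairing
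\begin{equation}\label{pair}
(a\otimes\omega,\ b\otimes\eta)\mapsto\phi(a,b,\cdot)\wedge\omega\wedge\eta,\qquad\omega\in\wedge^pV,\ \eta\in\wedge^{n-p}V,
\end{equation}
so $\rk B^p_\phi=\rk B^{n-p}_\phi$. Its kernel contains the copy of $\wedge^{p-1}V$ formed by the elements $\sum_ia_i\otimes x_i\wedge\omega$. Therefore
\begin{equation}\label{bound}
\rk B^p_\phi\le(n+1)\binom{n+1}p-\binom{n+1}{p-1}=\frac{(n+1)(n+2)}{n+2-p}\binom np .
\end{equation}
Taking $p\le n/2$, we get
$$\beta(\phi)\le b_n:=\frac{(n+1)(n+2)}{\lceil n/2\rceil+2},\qquad (b_0,\ldots,b_6)=(1,\,2,\,4,\,5,\,7.5,\,8.4,\,11.2).$$
If $\phi\in S^3V'$ and $V'\subseteq V$ has codimension $s$, then splitting $\wedge^pV$ gives
\begin{equation}\label{extra}
\rk B^p_{\phi,V}=\sum_j\binom s{p-j}\rk B^j_{\phi,V'} .
\end{equation}
By Vandermonde's identity, $\beta$ does not increase when variables are added. Hence $\K_k(V')\subseteq\K_k(V)$.

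Assume now that the Hessian of $\phi$ is not identically zero, and choose the basis so that $\la a,b\ra=\phi(a_0,a,b)$ is nondegenerate. The rule $\la ab,c\ra=\phi(a,b,c)$ defines a commutative product on $A=V^\vee$, not associative in general, with unit $1=a_0$. The operators $L_a\colon b\mapsto ab$ are self-adjoint. Put
$$R(a,b,c,d)=\la[L_a,L_b]c,d\ra=\la bc,ad\ra-\la ac,bd\ra .$$
This vanishes when one argument is $1$, so it is defined on the $n$-dimensional space $E=A/\C1$, whose dual has basis $x_1,\ldots,x_n$. It is a \emph{curvature tensor} on $E$, that is, a symmetric bilinear form on $\wedge^2E$ whose cyclic sum over $a,b,c$ vanishes (the Bianchi identity). We also view $R$ as a map $\wedge^2E\to\wedge^2E^\vee$. Any curvature tensor defines maps
$$R_p\colon E\otimes\wedge^{p-1}E^\vee\to E^\vee\otimes\wedge^{p+1}E^\vee,\qquad R_p(c\otimes\omega)(d)=R(c\wedge d)\wedge\omega .$$
As in (\ref{pair}), we have $\rk R_p=\rk R_{n-p}$. Clearly $R_1=0$ only if $R=0$.

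\begin{lemma}\label{schur}
$\rk B^p_\phi=(n+1)\binom np+\rk R_p$.
\end{lemma}

\begin{proof}
Identify the first factor of the target with $A$ by the scalar product, and let $\delta=\sum_{i\ge1}L_{a_i}\otimes(x_i\wedge\cdot)$. For $s\in A\otimes\wedge^pE^\vee$ and $t\in A\otimes\wedge^{p-1}E^\vee$ we have
$$B^p_\phi(s+x_0\wedge t)=\delta s+x_0\wedge(s-\delta t).$$
So the kernel is isomorphic to $\{t\mid\delta^2t=0\}$. Finally, $\delta^2=\sum_{i<j}[L_{a_i},L_{a_j}]\otimes(x_i\wedge x_j\wedge\cdot)$ has the same rank as $R_p$.
\end{proof}

A symmetric bilinear form $h$ on $E$ gives the curvature tensor
$$\wedge^2h\,(a,b,c,d)=h(a,c)h(b,d)-h(a,d)h(b,c).$$

\begin{lemma}[Gauss equation]\label{gauss}
If $\br\phi\le n+1+r$, then $R$ is a limit of tensors $\sum_{j=1}^r\wedge^2h_j$.
\end{lemma}

\begin{proof}
By continuity we may assume $\phi=\sum_{i=1}^{n+1+r}c_iv_i^3$ with $c_i\ne0$ and $v_i(1)=1$. The $v_i$ embed $A$ isometrically in $\C^{n+1+r}$ with the scalar product $\sum c_is_it_i$. The componentwise product $a*b$ has orthogonal projection $ab$ on $A$. Thus $a*b=ab+\sum_jh_j(a,b)\nu_j$, where $\nu_1,\ldots,\nu_r$ is an orthonormal basis of $A^\perp$, and $h_j(1,\cdot)=0$. Now expand $\la b*c,a*d\ra=\la a*c,b*d\ra$.
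\end{proof}

In the opposite direction we shall use the following lemma, which holds for any $\phi\in S^3V$.

\begin{lemma}\label{comm}
Let $a\mapsto X_a$ be a linear map from $V^\vee$ to a space of commuting endomorphisms of a $k$-dimensional space $T$. Suppose that $\phi(a,b,c)=\mu(X_aX_bX_cz)$ for some $z\in T$ and $\mu\in T^\vee$. If $k\le7$, or if $k\le n+2$ and $\phi$ is smooth, then $\br\phi\le k$.
\end{lemma}

\begin{proof}
Let $G$ be the unital algebra generated by the $X_a$, modulo the annihilator of $z$. Then $\dim G\le k$, and $\phi(a,b,c)=\bar\mu(\iota(a)\iota(b)\iota(c))$ for linear maps $\iota\colon V^\vee\to G$ and $\bar\mu\colon G\to\C$. After dividing by the largest ideal contained in $\ker\bar\mu$, we may assume that $G$ is Gorenstein. If $G$ is reduced, the formula writes $\phi$ as a sum of $\dim G$ cubes. So it suffices to show that $G$ is smoothable, that is, its multiplication is a limit of reduced ones. This holds for every algebra of dimension at most $7$ by \cite{CEVV}.

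Let $\phi$ be smooth and $k\le n+2$. Then $\iota(a)^2\neq0$ for $a\ne0$. The image of $\iota$ has codimension at most one, so $G$ contains no $2$-dimensional space of elements of square zero. Suppose a local factor of $G$, with maximal ideal $\mathfrak m$, has embedding dimension at least $2$. In this factor $(0:\mathfrak m^2)$ lies in $\mathfrak m$ and has dimension at least $3$. Multiplication is a bilinear form on it, with values in the one-dimensional socle and with the socle in its kernel. Such a form has a $2$-dimensional isotropic subspace, a contradiction. Hence $G$ is a product of algebras $\C[t]/(t^j)$, and these are smoothable.
\end{proof}

\section{The invariant of degree 15 as a trace}\label{strace}

Let $R$ be any curvature tensor on a space $E$ of dimension $4$, and fix $\wedge^4E\simeq\C$. Define an endomorphism $M$ of $\wedge^2E$ by
$$M\xi\wedge\eta=R(\xi,\eta).$$
It is self-adjoint for the wedge product, and the Bianchi identity says that $\tr M=0$. When $R$ comes from a cubic $\phi$ in five variables we write $M=M_\phi$. Let $D_M$ be the action of $M$ as a derivation on the $15$-dimensional space $\wedge^2(\wedge^2E)$.

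\begin{lemma}\label{four}
\begin{enumerate}
\item[(i)] $\rk R_2=\rk D_M$, and this is zero only if $R=0$.
\item[(ii)] If $\rk R_2\le7$, then $R(a\wedge b)$ is decomposable for all $a,b\in E$.
\item[(iii)] If $R$ is a limit of tensors $\wedge^2h_1+\wedge^2h_2$, then $\tr M^j=0$ for odd $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $\wedge^3E^\vee\simeq E$ and $\wedge^2(\wedge^2E)\simeq\mathfrak{sl}(E)$, both $R\mapsto R_2$ and $R\mapsto D_M$ are $SL(E)$-equivariant maps to $\operatorname{End}(\mathfrak{gl}(E))$. Both are nonzero. The curvature tensors form the irreducible Schur module $\Gamma^{2,2}E^\vee$, which occurs once in $\operatorname{End}(\mathfrak{gl}(E))$ by the Littlewood--Richardson rule. So the two maps are injective and proportional.

(ii) Let $m_\lambda$ be the multiplicity of $\lambda$ as an eigenvalue of $M$. The multiplicity of $0$ for $D_M$ is $\binom{m_0}2+\sum m_\lambda m_{-\lambda}$, where the sum is over the pairs $\{\lambda,-\lambda\}$ with $\lambda\ne0$. It is at least $8$. As $\tr M=0$, this forces either $m_0=6$, or $m_\lambda=m_{-\lambda}=3$ for some $\lambda\ne0$.

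In the first case $M^2=0$. Otherwise $M$ would specialize to a matrix of Jordan type $(3,1,1,1)$, whose derivation has type $(3,3,3,3,1,1,1)$ and rank $8$. In the second case $\ker D_M$ is the space of $3\times3$ matrices $X$ with $N_1X+XN_2^t=0$, where $N_1,N_2$ are the nilpotent parts of the two blocks of $M$. If $N_1\ne0$, specializing $N_2$ to zero shows that this space has dimension at most $6$. So $N_1=0$, and likewise $N_2=0$.

In both cases $M^2$ is scalar. Hence $M\xi\wedge M\xi=M^2\xi\wedge\xi=0$ for decomposable $\xi$.

(iii) A general pair $h_1,h_2$ is simultaneously diagonal. Then $R$ is invariant under a reflection, which reverses the orientation, so $M$ is conjugate to $-M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{five}(i)]
The tensor $\Delta R$ is obtained by using the adjugate of $\phi(a_0,\cdot,\cdot)$ in place of its inverse, so it is a polynomial of degree $6$ in $\phi$. At a general point of the irreducible hypersurface $\Delta=0$ the adjugate is $z\otimes z$ with $\phi(a_0,z,\cdot)=0$. There $\Delta R=-\wedge^2h$, where $h=\phi(z,\cdot,\cdot)$. By Lemma \ref{four}(iii), for odd $j$ the polynomial $\tr(\Delta M_\phi)^j$ is divisible by $\Delta$. Thus $F_j=\Delta^{j-1}\tr M_\phi^j$ is a polynomial of degree $6j-5$.

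By Lemmas \ref{gauss} and \ref{four}(iii), $F_j$ vanishes on $\sigma_7(V)$, so $P$ divides it. Since $13<15$, we get $F_3=0$.

Suppose that $F_5(\phi)=0$ and $\Delta(\phi)\neq0$. Then $\tr M_\phi=\tr M_\phi^3=\tr M_\phi^5=0$, so the characteristic polynomial of $M_\phi$ is even and $D_{M_\phi}$ is singular. Lemmas \ref{schur} and \ref{four}(i) give $\rk B_\phi^2=30+\rk D_{M_\phi}<45$, that is, $P(\phi)=0$. Therefore $F_5$ is a nonzero multiple of $P^i\Delta^l$ with $i\ge1$ and $15i+5l=25$. Hence $i=1$ and $l=2$.
\end{proof}

\section{Cubic polynomials with vanishing Hessian}

Suppose that $Y\subseteq Y'\subseteq V^\vee$ are subspaces such that
\begin{equation}\label{flag}
\phi(Y,Y',\cdot)=0,\qquad\operatorname{codim}Y'=2 .
\end{equation}
Put $W=Y'/Y$ and $s=\dim W$. Choose coordinates such that $Y'$ has equations $u,v$ and $Y$ has equations $u,v,w_1,\ldots,w_s$. Then
\begin{equation}\label{form}
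\phi\equiv c(w)+u\,q_1(w)+v\,q_2(w)\pmod{(u,v)^2}.
\end{equation}
The polars $\phi(a,\cdot,\cdot)$ induce a space $J$ of quadratic forms on $W$. It is spanned by $q_1$, $q_2$ and the partial derivatives of $c$.

\begin{lemma}\label{perazzo}
If $s\le1$, or if $s=2$ and $J\ne S^2W^\vee$, then $\br\phi\le5+s$.
\end{lemma}

\begin{proof}
Every cubic in the ideal $(u,v)^2$ has border rank at most $5$, by an argument found in \cite{BB}. Indeed, take five pairwise independent linear forms $l_i$ in $u,v$, scaled so that $\sum l_i^3=0$. The cubic can be written as $\sum l_i^2m_i$, and this is the limit of $\frac1{3\epsilon}\sum(l_i+\epsilon m_i)^3$.

If $c=\sum w_i^3$ and $q_j=3\sum_i\gamma_{ij}w_i^2$, then $\phi\equiv\sum_{i=1}^s(w_i+\gamma_{i1}u+\gamma_{i2}v)^3$ modulo $(u,v)^2$, and the bound follows. It remains to see that $(c,q_1,q_2)$ is a limit of triples having this shape in suitable coordinates. For $s\le1$ this is clear. For $s=2$ the hypothesis says that $c,q_1,q_2$ are killed by a nonzero differential operator in $S^2W$. The triples killed by such an operator form a vector bundle over the projective plane of operators. So we may assume that the operator is $\partial_{w_1}\partial_{w_2}$ and that the triple is general in its fibre. It then has the required shape.
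\end{proof}

\begin{prop}\label{wild}
Let $\phi$ be concise with vanishing Hessian, and let $n\le6$. If $n=6$, assume that $\rk B^1_\phi\le42$. Then $n\ge4$ and $\br\phi=n+1$.
\end{prop}

\begin{proof}
A concise reducible cubic is equivalent to $x_0(\gamma x_0^2+x_1^2+\cdots+x_n^2)$ or to $x_0(x_0x_1+x_2^2+\cdots+x_n^2)$, and it has nonzero Hessian. So $\phi$ is irreducible. We use the following part of the classification of Perazzo and Gondim--Russo (\cite{GR}, recalled in \cite{BFG}):

\emph{for an irreducible cubic hypersurface in ${\bf P}^n$, $n\le6$, which has vanishing Hessian and is not a cone, the linear span of the vertices of the general polar quadrics is contained in the singular locus.}

For a subspace $Z\subseteq V^\vee$ put $Z^\circ=\{a\mid\phi(a,Z,\cdot)=0\}$. Let $Y$ be the span just mentioned, so that $Y\subseteq Y':=Y^\circ$. Let $U\subseteq V$ be the annihilator of $Y'$. The map $z\mapsto\phi(z,\cdot,\cdot)$ identifies $Y$ with a space $Q\subseteq S^2U$ of quadrics, which involves all the variables of $U$.

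The forms in a basis of $Q$ have dependent differentials at a general point, so they are algebraically dependent. This forces $\dim Q\ge3$. If $\dim Q=3$ they parametrize a plane curve which is not a line, so by L\"uroth's theorem they are quadratic forms in two linear forms. As $\dim Y+\dim U\le n+1\le7$, only two cases remain:
\begin{enumerate}
\item[(I)] $\dim Y=3$, $\dim U=2$ and $Q=S^2U$;
\item[(II)] $\dim Y=4$, $\dim U=3$, $Y=Y'$ and $n=6$.
\end{enumerate}
In case (II) consider the pencil $Q^\perp\subset S^2U^\vee$. If it has a common factor $\xi$, then $Q\supset S^2(\xi^\perp)$, and replacing $Y$ by the corresponding subspace puts us in case (I). So in case (II) we may assume that there is no common factor.

In case (I), Lemma \ref{perazzo} with $s=n-4$ gives $\br\phi\le n+1$, unless $n=6$ and $J=S^2W^\vee$. The opposite inequality holds by conciseness. We now exclude this exception, and case (II).

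The kernel of $B^1_\phi$ is the centroid of $\phi$ (the $111$-algebra of \cite{JLP}),
$$\mathcal C=\{X\in\operatorname{End}V^\vee\mid\phi(Xa,b,\cdot)=\phi(a,Xb,\cdot)\text{ for all }a,b\}.$$
By hypothesis $\dim\mathcal C\ge49-42=7$. Every $X\in\mathcal C$ preserves every subspace $Z^\circ$. In particular it induces an endomorphism $\bar X$ of $V^\vee/Y'=U^\vee$, which is self-adjoint for all the forms in $Q$. Let $\mathcal C_0\subseteq\mathcal C$ consist of the elements with image in $Y$. The map $X\mapsto\phi(X\cdot,\cdot,\cdot)$ embeds $\mathcal C_0$ in the space of cubics in $S^3U$ whose polars lie in $Q$. This space has dimension $4$ in case (I) and $10-6=4$ in case (II). So $\dim\mathcal C_0\le4$.

\emph{Case (II).} Self-adjointness means that $\bar X\xi\cdot\eta-\xi\cdot\bar X\eta\in Q^\perp$ for all $\xi,\eta$. Subtract a scalar from $X$ so that $\bar X$ is singular. Then $\ker\bar X\cdot\operatorname{Im}\bar X\subseteq Q^\perp$. If $\bar X\neq0$, the left side is a pencil with a common factor. Hence $\bar X=0$. This gives $\dim\mathcal C\le5$, a contradiction.

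\emph{Case (I), with $n=6$ and $J=S^2W^\vee$.} Here $Y=(Y')^\circ$, so $X$ acts also on $W$. The endomorphisms induced on $U^\vee$ and on $W$ are self-adjoint for all quadratic forms, hence scalar. Suppose that both scalars vanish, so that $XV^\vee\subseteq Y'$ and $XY'\subseteq Y$. Let $a_u,a_v$ be the basis vectors dual to $u,v$, and let $\xi,\eta\in W$ be the classes of $Xa_u,Xa_v$. For $b,b'\in Y'$ we have
$$\phi(Xa,b,b')=\phi(a,Xb,b')=0,\qquad\phi(Xa_u,a_v,b)=\phi(a_u,Xa_v,b).$$
In the notation of (\ref{form}) this reads
$$\partial_\xi c=\partial_\eta c=0,\qquad\partial_\xi q_2=\partial_\eta q_1 .$$
Since $\dim J=3$, we have $c\ne0$. If $\xi,\eta$ are not both zero, they are therefore multiples of one vector $\zeta\ne0$ with $\partial_\zeta c=0$. But $\partial_\zeta J=W^\vee$, so $\partial_\zeta q_1$ and $\partial_\zeta q_2$ are independent, against the last equation. Thus $\xi=\eta=0$ and $X\in\mathcal C_0$. This gives $\dim\mathcal C\le6$, again a contradiction.
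\end{proof}

\section{The equations for sums of at most seven cubes}

\begin{lemma}\label{classone}
Let $R\ne0$ be a curvature tensor on a space $E$ of dimension $n\ge4$, and let $p=\lfloor n/2\rfloor$. If $\rk R_p\le\binom np$, then one of the following holds:
\begin{enumerate}
\item[(a)] $R=\wedge^2h$ with $\rk h\ge3$;
\item[(b)] $R(\wedge^2N)=0$ for a hyperplane $N\subset E$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F\subseteq E$ have dimension $4$. We first show that $R|_F$ maps decomposable elements to decomposable elements. Put $r_j=\rk(R|_F)_j$. If $r_1<4$, the image of $R|_F$ lies in $\wedge^2$ of a $3$-dimensional space, and the claim is clear. Let $r_1=r_3=4$. Scaling a complement of $F$ to zero, we specialize $R$ to the extension of $R|_F$ by zero. As in (\ref{extra}), this gives $\rk R_p\ge\sum_jr_j\binom{n-4}{p-j}$. If $r_2\ge8$, then
$$\rk R_p-\binom np\ge2\binom{n-4}{p-2}-\binom{n-4}{p}-\binom{n-4}{p-4}>0,$$
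because $p-2=\lfloor(n-4)/2\rfloor$. So $r_2\le7$, and Lemma \ref{four}(ii) applies.

Since $R\ne0$, the Bianchi identity implies that $R(a,b,a,b)\ne0$ for general $a,b$. For such a pair let $\omega=R(a\wedge b)$, and let $c,d$ be $\omega$-orthogonal to $a$ and $b$. The restriction of $\omega$ to the span of $a,b,c,d$ is decomposable, so $\omega(c,d)=0$. Thus $\omega$ is decomposable. By continuity, $R(a\wedge b)$ is decomposable for all $a,b$.

Choose $e_1,e_2$ with $R(e_1,e_2,e_1,e_2)=1$. Write $R(e_1\wedge e_2)=y_1\wedge y_2$ with $y_i(e_j)=\delta_{ij}$, and put $E'=\ker y_1\cap\ker y_2$. We use the splitting $E=\C e_1\oplus\C e_2\oplus E'$, and below $c,d\in E'$. Set $s_{ij}(c,d)=R(e_i,c,e_j,d)$. Since $R(e_1,e_2,c,d)=0$, the Bianchi identity shows that $s_{12}=s_{21}$, so all the forms $s_{ij}$ are symmetric.

The pencil spanned by $e_1\wedge e_2$ and $e_i\wedge c$ consists of decomposable elements, so $y_1\wedge y_2\wedge R(e_i\wedge c)=0$. By this and the symmetry of $R$,
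$$R(e_i\wedge c)=y_1\wedge s_{i1}(c,\cdot)+y_2\wedge s_{i2}(c,\cdot),\qquad R(c\wedge d)\in\wedge^2E'^\vee .$$
Decomposability of $R((e_1+c)\wedge(e_2+d))$ then gives
\begin{equation}\label{det}
2\,y_1\wedge y_2\wedge R(c\wedge d)=-\theta\wedge\theta,\qquad\theta=R(e_1\wedge d-e_2\wedge c).
\end{equation}
So $R$ is determined by the $s_{ij}$.

Decomposability of $R((t_1e_1+t_2e_2)\wedge c)$ for all $t_1,t_2$ says that $s_{11}(c,\cdot)$, $s_{12}(c,\cdot)$, $s_{22}(c,\cdot)$ are pairwise proportional. Quadratic forms whose differentials are everywhere proportional are proportional. Hence $s_{ij}=g_{ij}h'$, for a symmetric $2\times2$ matrix $g$ and a form $h'\neq0$ on $E'$.

If $\det g\ne0$, rescale so that $\det g=1$. The tensor $\wedge^2(g\oplus h')$ preserves decomposability and has the same $y_i$ and $s_{ij}$ as $R$. So it equals $R$, and (a) holds. If $\det g=0$, after a unimodular change of $e_1,e_2$ we have $g_{12}=g_{22}=0$. Then $R(e_2\wedge c)=0$, and (\ref{det}) gives $R(c\wedge d)=0$. So (b) holds with $N=\C e_2\oplus E'$.
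\end{proof}

\begin{prop}\label{plusone}
Let $n\ge4$ and $p=\lfloor n/2\rfloor$. Let $\phi$ have nonzero Hessian and satisfy $\rk B^p_\phi\le(n+2)\binom np$. If $n\le5$, or if $\phi$ is smooth, then $\br\phi\le n+2$.
\end{prop}

\begin{proof}
If $R=0$, apply Lemma \ref{comm} to $\phi(a,b,c)=\la L_aL_bL_c1,1\ra$. Otherwise, by Lemma \ref{schur}, we are in one of the two cases of Lemma \ref{classone}.

\emph{Case (a).} Pull $h$ back to $A$ and write $h(a,b)=\la Ha,b\ra$. Then
\begin{equation}\label{g1}
[L_a,L_b]z=h(a,z)Hb-h(b,z)Ha .
\end{equation}
For $z\in A$ put $h_z=h(z,\cdot)$ and $C_z(a,b)=\la L_aHb-L_bHa,z\ra$. We have $\la[L_a,[L_b,L_c]]z,z\ra=2\la[L_b,L_c]z,L_az\ra$. Summing cyclically over $a,b,c$, the Jacobi identity and (\ref{g1}) give $C_z\wedge h_z=0$. By polarization,
$$C_z\wedge h_{z'}+C_{z'}\wedge h_z=0 .$$
Let $r=\rk h\ge3$. Choose a basis $z_i$ of $A$ such that the forms $h_i=h_{z_i}$ are independent for $i\le r$ and zero for $i>r$. For $j>r$ we have $C_{z_j}\wedge h_i=0$ for $i=1,2,3$, so $C_{z_j}=0$. For $i,j\le r$ we have $C_{z_i}=\lambda_i\wedge h_i$, with linear forms $\lambda_i$ such that $(\lambda_i-\lambda_j)\wedge h_i\wedge h_j=0$.

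Complete $h_1,\ldots,h_r$ to a basis of $A^\vee$. The $l$-th coordinate of $\lambda_i$ is then the same for all $i\ne l$. So there is one form $\lambda$ with $\lambda\equiv\lambda_i$ modulo $h_i$ for all $i\le r$. Thus $C_z=\lambda\wedge h_z$ for all $z$, which is the Codazzi equation
\begin{equation}\label{cod}
L_aHb-L_bHa=\lambda(a)Hb-\lambda(b)Ha .
\end{equation}
Equations (\ref{g1}) and (\ref{cod}) say that the self-adjoint operators
$$X_a=\begin{pmatrix}L_a&Ha\\ h(a,\cdot)&\lambda(a)\end{pmatrix}$$
on the orthogonal sum $A\oplus\C$ commute. For the vector $1\in A$ we have $X_a1=a$, so $\phi(a,b,c)=\la X_aX_bX_c1,1\ra$. Lemma \ref{comm} concludes this case.

\emph{Case (b).} Denote again by $N\subset A$ the preimage of the hyperplane. The operators $L_a$, $a\in N$, commute. Fix $t\notin N$, and let $u$ be an equation of $N$. Given a vector $z\in A$ and a linear family $X=(X_a)_{a\in N}$ of commuting self-adjoint operators on $A$, define a cubic $\phi_{X,z}$ by
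\begin{align*}
\phi_{X,z}(a,b,c)&=\la X_aX_bX_cz,z\ra,&\phi_{X,z}(a,b,t)&=\la X_aX_bz,t\ra,\\
\phi_{X,z}(a,t,t)&=\la X_at,t\ra,&\phi_{X,z}(t,t,t)&=\phi(t,t,t),
\end{align*}
for $a,b,c\in N$. It depends continuously on $(X,z)$, and $\phi_{L,1}=\phi$.

If $z$ is a cyclic vector for $X$, choose a polynomial $X_t$ in the $X_a$ with $X_tz=t$, and extend $X$ linearly to $A$. Then $\phi_{X,z}$ differs from the cubic $\la X_aX_bX_cz,z\ra$ by a multiple of $u^3$. So it has the form required in Lemma \ref{comm}, with the operators $X_a\oplus u(a)$ on $A\oplus\C$. Cyclic vectors are dense when they exist, and smoothness is an open condition. Hence we are done if $(L_a)_{a\in N}$ is a limit of families $X$ having a cyclic vector.

Let $\mathfrak m$ be a maximal ideal of the algebra generated by a family $X$. Then $A/\mathfrak mA$ is dual to the joint eigenspace $(\mathfrak mA)^\perp$. So a cyclic vector exists if all joint eigenspaces have dimension at most one.

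Let $y$ be a joint eigenvector of $(L_a)_{a\in N}$ with $\la y,1\ra=0$. Then $\la y,a\ra=\la ay,1\ra=0$ for $a\in N$, so $y$ lies on the line $N^\perp$. Hence at most one joint eigenspace $Y$ has dimension greater than one, and then $\dim Y=2$ and $Y\supset N^\perp$. We may assume that such a $Y$ exists.

Suppose that $\la y,y\ra\ne0$ for some $y\in Y$. Take $0\ne\psi\in N^\vee$ and put $X_a=L_a+\epsilon\,\psi(a)\la y,\cdot\ra y$. This changes only the eigenvalue on the first summand of $A=\C y\oplus y^\perp$. For general $\epsilon$ all joint eigenspaces have dimension one, and we are done.

Suppose finally that $Y$ is isotropic, so that $Y\subseteq Y^\perp\subseteq N$. Take $y\in Y$ with $\la y,1\ra=1$. For $a\in N$, the eigenvalue of $L_a$ on $Y$ is $\la ay,1\ra=\la a,y\ra$, which vanishes when $a\in Y^\perp$. So (\ref{flag}) holds with $Y'=Y^\perp$. In particular $\phi$ is singular, hence $n\le5$, and $W=Y^\perp/Y$ has dimension $s=n-3\le2$.

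By (\ref{flag}), all the operators $L_a$ with $a\in A$ preserve $Y$ and $Y^\perp$. They induce self-adjoint operators on the nondegenerate space $W$, whose quadratic forms make up $J$. These operators commute, because $\la[L_a,L_b]c,d\ra=R(c,d,a,b)=0$ for $c,d\in N$. If $s=2$, the self-adjoint operators on $W$ do not all commute, so $J\ne S^2W^\vee$. Lemma \ref{perazzo} now gives $\br\phi\le5+s=n+2$.
\end{proof}

A smooth cubic has a finite gradient map, and therefore nonzero Hessian. So Proposition \ref{plusone} proves Theorem \ref{smooth}.

\begin{proof}[Proof of Theorem \ref{main}(i)]
After projecting onto the smallest subspace $V'$ with $\phi\in S^3V'$, it suffices to show that a concise cubic with $\beta(\phi)\le k\le7$ has $\br\phi\le k$. We have $n+1=\rk B^0_\phi\le k$. If the Hessian vanishes, apply Proposition \ref{wild}.

Assume that the Hessian is nonzero. If $k=n+1$, then $R=0$ by Lemma \ref{schur}, and Lemma \ref{comm} applies to the operators $L_a$. Let $k\ge n+2$. For $n\le3$ every cubic has border rank at most $n+2$. The cases $(n,k)=(4,6)$ and $(5,7)$ are covered by Proposition \ref{plusone}. The remaining case $(n,k)=(4,7)$ is Ottaviani's theorem.
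\end{proof}

\begin{proof}[Proof of Theorem \ref{five}(ii)]
Let $\phi\ne0$ and $k=\lceil\rk B^2_\phi/6\rceil$. We have to prove that $\br\phi\le k$.

Suppose that $\phi$ is concise in a subspace of dimension $m\le4$. There it has nonzero Hessian by Proposition \ref{wild}; let $R$ be its curvature tensor. By (\ref{extra}) and Lemma \ref{schur}, $\rk B^2_\phi\ge6m+\rk R_1$. If $R=0$, then $\br\phi\le m\le k$ by Lemma \ref{comm}. Otherwise $\br\phi\le m+1\le k$.

Suppose that $\phi$ is concise in $V$ with nonzero Hessian, so that $\rk B^2_\phi=30+\rk R_2$. If $k=5$, then $R=0$ by Lemma \ref{four}(i), and Lemma \ref{comm} applies. The cases $k=6,7,8$ follow from Proposition \ref{plusone}, from \cite{Ot} and from \cite{AH} respectively.

Suppose that $\phi$ is concise with vanishing Hessian. Then $\br\phi=5$, and we are in case (I) of the proof of Proposition \ref{wild}. The subspace $Y\otimes\wedge^2V$ is isotropic for the symmetric form (\ref{pair}). On this subspace $B^2_\phi$ is the Koszul map $S^2U\otimes\wedge^2V\to U\otimes\wedge^3V$. This is the direct sum of three copies of $S^2U\hookrightarrow U\otimes U$, three copies of $S^2U\otimes U\twoheadrightarrow U\otimes\wedge^2U$, and a zero map, so it has rank $15$. Hence $\rk B^2_\phi\ge30$ and $k\ge5$.
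\end{proof}

\section{Sums of eight or more cubes}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
A cubic in $\K_k\setminus\sigma_k$ remains so when variables are added. It is therefore enough to treat the least $n$ for which $\sigma_k(V)\ne S^3V$. By \cite{AH}, this is $n=5$ for $k=8,9$, it is $n=6$ for $k=10,11$, and it is at least $7$ for $k\ge12$.

\emph{The case $k=8$.} Let $\phi=f+x_5^3$, with $f$ a general cubic in $x_0,\ldots,x_4$. By (\ref{bound}) and duality, the flattenings of $f$ have ranks at most $5,24,45,24,5$. By (\ref{extra}), in six variables they have ranks at most $5,29,69,69,29,5$. Hence $\beta(\phi)\le6.9+1$. The proper projections have $\beta\le7.5$, so $\phi\in\K_8(V)$.

With the unit $a_0+a_5$, the algebra of $\phi$ is the product of the algebra of $f$ with $\C$. So the curvature tensor of $\phi$ restricts to that of $f$ on a suitable $4$-dimensional subspace. If $\br\phi\le8$, Lemmas \ref{gauss} and \ref{four}(iii) give $\tr M_f^5=0$. Then $P(f)=0$ by Theorem \ref{five}(i), a contradiction.

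\emph{The case $k=9$.} We have $b_j<9$ for $j\le5$, so $\K_9(V)=S^3V$.

\emph{The case $k=10$.} Let $Z$ be the closure of the set of cubics $f+y^3$, with $V=V'\oplus\C y$ and $f\in S^3V'$. These cubics have $\beta\le b_5+1<10$, and their proper projections have $\beta\le b_5$. So $Z\subseteq\K_{10}(V)$.

Suppose that $Z\subseteq\sigma_{10}(V)$, and let $\phi=f+y^3$ be general in $Z$. Whitney's condition (a) holds at a general point of any subvariety \cite{Wh}. This means that every limit of tangent spaces of $\sigma_{10}(V)$, at smooth points tending to $\phi$, contains $T_\phi Z$. Note that $T_\phi Z\supseteq S^3V'+y^2V$.

By Terracini's lemma, the conormal space at a general point of $\sigma_{10}(V)$ consists of the cubics in $S^3V^\vee$ which are singular at ten general points. It has dimension at least $84-70=14$. The partial derivatives of its elements vanish at the ten points, so they span a space of dimension at most $28-10=18$. Both properties pass to a limit $\mathcal N$ of such conormal spaces at $\phi$.

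Since $\mathcal N$ annihilates $S^3V'+y^2V$, we have $\mathcal N=\eta Q$, where $\eta$ is dual to $y$ and $Q\subseteq S^2V'^\vee$ has dimension at least $14$. The quadrics in $Q$ involve at least five variables, as $\dim S^2\C^4=10$. So the partial derivatives of the elements of $\eta Q$ span a space of dimension at least $14+5=19$, a contradiction.

\emph{The case $k=11$.} By (\ref{bound}), the only condition defining $\K_{11}(V)$ which is not automatic is $\rk B^3_\phi\le220$. The form (\ref{pair}) is skew-symmetric in this case, and it descends to the space $(V^\vee\otimes\wedge^3V)/\wedge^2V$ of dimension $224$. Skew-symmetric matrices of order $224$ and corank at least $4$ have codimension $6$. Hence
$$\dim\K_{11}(V)\ge84-6>77\ge\dim\sigma_{11}(V).$$

\emph{The case $k\ge12$.} By the minimality of $n$, the variety $\sigma_k$ fills the space of cubics in $n$ variables. So $kn\ge\binom{n+2}3$, that is, $k\ge(n+1)(n+2)/6$. This is at least $b_j$ for $7\le j\le n$, while $b_j<12$ for $j\le6$. Therefore $\K_k(V)=S^3V$.
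\end{proof}

\end{document}
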